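\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ddd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title[Complete eigenvalue asymptotics on domains with peaks]{Complete eigenvalue asymptotics for the magnetic Neumann Laplacian on domains with peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

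\begin{abstract}
Koerner recently found the leading term of the eigenvalues of the magnetic Neumann Laplacian on a planar domain with a power-like peak of sharpness $q>1$, as the field strength $\lambda$ tends to $+\infty$. We prove an expansion to all orders and compute its second term. This term is strictly negative and of order $\lambda^{\frac{4-2q}{q+1}}$, which is therefore the optimal remainder in Koerner's formula. Complete expansions also hold for curved peaks, for variable fields and in every dimension. For $C^1$ peaks of arbitrary profile we show that a one-dimensional operator gives the leading term of all eigenvalues of size $o(\lambda)$, and that this range is optimal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}

Let $\Omega\subset\R^d$, $d\ge2$, be bounded and open, and let $A\in C^1(\R^d,\R^d)$ be a magnetic potential with field $B=(\partial_jA_k-\partial_kA_j)_{j,k}$. The magnetic Neumann Laplacian $N_\lambda$ is the self-adjoint operator in $L^2(\Omega)$ with quadratic form
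\[
n_\lambda(f)=\int_\Omega|(\nabla-i\lambda A)f|^2,\qquad D(n_\lambda)=H^1(\Omega).
\]
We study its eigenvalues $E_n(N_\lambda)$ as $\lambda\to+\infty$ when $\Omega$ has an outward peak. The lowest of them governs the onset of superconductivity in the Ginzburg--Landau model, see \cite{FHbook}.

Consider first the unit field in the plane. On a smooth domain, $E_1(N_\lambda)/\lambda$ tends to the de Gennes constant $\Theta_0$, and the next term involves the maximal curvature \cite{HM}. If that maximum is unique and non-degenerate, Fournais and Helffer \cite{FH06} gave an expansion to all orders. For curvilinear polygons, expansions were obtained by Bonnaillie-No\"el and Dauge \cite{BD}. The leading term is again linear in $\lambda$ and comes from model operators on sectors. Kachmar and Sundqvist \cite{KS} showed that every sector of opening less than $\pi$ has an eigenvalue below $\Theta_0$.

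Zero angles were treated by Koerner \cite{Koerner}. He considered curvilinear polygons with
\begin{equation}\label{eq:planar}
\Omega\cap(-b,b)^2=\{(x,y)\mid 0<x<b,\ a_-x^q<y<a_+x^q\},\qquad q>1,\quad a:=a_+-a_->0,
\end{equation}
and proved that, for fixed $n$,
\begin{equation}\label{eq:Koerner}
E_n(N_\lambda)=(a\lambda)^{\frac2{q+1}}E_n(T)+\cO\Bigl(\lambda^{\frac{2}{q+1}\cdot\frac{2q+3}{3q+2}}\Bigr),
\qquad T=-\partial_s^2+\frac{q(q-2)}{4s^2}+\frac{s^{2q}}{12},
\end{equation}
where $T$ is the Friedrichs extension in $L^2(0,\infty)$. To our knowledge this is the only earlier result on the problem. It leaves open the true size of the remainder and the existence of further terms. It also requires both arcs to be exact powers, which excludes even the peak between two tangent circles. We settle these points.

\subsection{Main results}

We begin with the setting of \cite{Koerner}.

\begin{theorem}\label{thm:planar}
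Let $\Omega\subset\R^2$ be bounded and open, with Lipschitz boundary away from the origin, and assume \eqref{eq:planar}. Let $\operatorname{curl}A=1$ on $\R^2$ and set
\[
\delta=a^{\frac2{q+1}}\lambda^{-\frac{q-1}{q+1}},\qquad t_0=\frac{a_++a_-}{2a}.
\]
There are real numbers $\mu_{n,j}$, depending only on $n,j,q,t_0$, such that for all $n,M\in\N$
\[
E_n(N_\lambda)=(a\lambda)^{\frac2{q+1}}\Bigl(\sum_{j=0}^{M-1}\mu_{n,j}\,\delta^{2j}+\cO(\delta^{2M})\Bigr)\quad\text{as }\lambda\to+\infty .
\]
One has $\mu_{n,0}=E_n(T)$. If $s^{q/2}\psi(s)$ is a corresponding real normalised eigenfunction of $T$, then
\[
\mu_{n,1}=-\int_0^\infty\!\!\int_{-1/2}^{1/2}(F_1^2+F_2^2)\,s^q\ddd\tau\ddd s<0,
\]
where
\begin{equation}\label{eq:F}
\begin{aligned}
F_1&=q(t_0+\tau)s^{q-1}\psi'-\tfrac13\tau\bigl(\tfrac14-\tau^2\bigr)s^{3q}\psi,\\
F_2&=\bigl(\tfrac14-\tau^2\bigr)s^{2q}\psi'+q\bigl(\tfrac14+t_0\tau\bigr)s^{2q-1}\psi .
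\end{aligned}
\end{equation}
\end{theorem}

In particular,
\[
E_n(N_\lambda)=(a\lambda)^{\frac2{q+1}}E_n(T)-|\mu_{n,1}|\,a^{\frac6{q+1}}\lambda^{\frac{4-2q}{q+1}}+\cO\bigl(\lambda^{\frac{6-4q}{q+1}}\bigr),
\]
so the remainder in \eqref{eq:Koerner} has exact order $\lambda^{\frac{4-2q}{q+1}}$ for every $n$, $q$ and $a_\pm$. For $q=2$ the bound $\cO(\lambda^{7/12})$ is replaced by convergence to a negative constant. For $q>2$ the remainder tends to zero.

We now drop the special geometry and the constancy of the field. Points of $\R^d$ are written as $(x,y)\in\R\times\R^{d-1}$.

\begin{definition}\label{def:peak}
Let $\omega\subset\R^{d-1}$ be a bounded connected Lipschitz domain. Let $w\in C^1[0,b]$ be positive on $(0,b]$, with $w(0)=w'(0)=0$. For $I\subset(0,b)$ put
\[
V_I=\{(x,w(x)t)\mid x\in I,\ t\in\omega\}.
\]
A bounded open set $\Omega$ has a \emph{peak with profile $w$ and cross-section $\omega$} if its boundary is Lipschitz away from the origin, and there is a $C^1$ diffeomorphism $\Phi$, defined near $[-b,b]^d$, such that
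\[
\Phi(0)=0,\quad D\Phi(0)=\mathrm{Id},\quad V_{(0,b)}\subset(-b,b)^d,\quad \Omega\cap\Phi\bigl((-b,b)^d\bigr)=\Phi(V_{(0,b)}).
\]
\end{definition}

In the plane this covers the peak between any two $C^1$ graphs $f_-<f_+$ with $f_\pm(0)=f_\pm'(0)=0$: take $w=f_+-f_-$, $\omega=(0,1)$ and $\Phi(x,y)=(x,y+f_-(x))$.

\emph{From now on, $\Omega$ is as in Definition \ref{def:peak}, and $B$ has no zero on $\overline\Omega$.} For $t\in\R^{d-1}$ set
\[
Lt=DA(0)(0,t)-\bigl(\partial_xA(0)\cdot(0,t),\,0\bigr)\in\R\times\R^{d-1}.
\]
Then $(x,y)\mapsto Ly$ is a potential of the constant field $B(0)$. Define
\begin{equation}\label{eq:K}
K=\min_{\beta\in\R,\ \phi\in H^1(\omega,\R)}\ \frac1{|\omega|}\int_\omega\bigl|Lt-(\beta,\nabla\phi(t))\bigr|^2\ddd t .
\end{equation}
This number depends only on $B(0)$ and $\omega$. It is positive, because a potential of a non-zero field is not a gradient. For $d=2$ one has $K=|\operatorname{curl}A(0)|^2|\omega|^2/12$.

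Let $T_\lambda$ be the operator in $L^2((0,b),w^{d-1}\mathrm dx)$ with form
\[
t_\lambda(g)=\int_0^b\bigl(|g'|^2+K\lambda^2w^2|g|^2\bigr)w^{d-1}\ddd x,
\]
defined on all $g$ such that $g$ and $g'$ belong to this space and $g(b)=0$. Given $q>1$, put $\nu=q(d-1)>1$ and let $H$ be the Friedrichs extension, from $C_c^\infty(0,\infty)$, of
\[
-s^{-\nu}\partial_ss^\nu\partial_s+Ks^{2q}\quad\text{in }L^2((0,\infty),s^\nu\mathrm ds).
\]
For an oscillating profile the resolvents need not be compact, so $E_n$ will always denote the $n$th Min-Max value.

\begin{theorem}\label{thm:general}
Let $n=n(\lambda)$ be such that one of $E_n(N_\lambda)$ and $E_n(T_\lambda)$ is $o(\lambda)$ as $\lambda\to+\infty$. Then
\[
E_n(N_\lambda)=(1+o(1))\,E_n(T_\lambda).
\]
The assumption holds for every fixed $n$. In particular, for fixed $n$,
\[
E_n(N_\lambda)=(1+o(1))\cdot
\begin{cases}
E_n(H)\,\lambda^{\frac2{q+1}}&\text{if } w(x)/x^q\to1\text{ as }x\to0,\ q>1,\\[2pt]
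\frac{(d-1)^2p^2}{4}\,(\log\lambda)^{2+\frac2p}&\text{if } w(x)=\exp(-x^{-p}),\ p>0.
\end{cases}
\]
\end{theorem}

The range $o(\lambda)$ cannot be enlarged. In the setting of Theorem \ref{thm:planar}, the conclusion fails at the energy $\mu\lambda$ for every $\mu>0$, see Proposition \ref{prop:range}.

\begin{theorem}\label{thm:expansion}
Let $w(x)=x^q$ with $q>1$, and let $\Phi$ and $A$ be $C^\infty$ near the origin. Set $\Gamma=\N_0+(q-1)\N_0$ and fix $n\in\N$. For large $\lambda$, $E_n(N_\lambda)$ is a simple eigenvalue. There are real numbers $e_\gamma$, $\gamma\in\Gamma$, with $e_0=E_n(H)$, such that for every $M\in\N$
\[
E_n(N_\lambda)=\sum_{\gamma\in\Gamma,\ \gamma<M}e_\gamma\,\lambda^{\frac{2-\gamma}{q+1}}+\cO\bigl(\lambda^{\frac{2-M}{q+1}}\bigr).
\]
The expansion may be differentiated once, term by term. In particular, $\lambda\mapsto E_n(N_\lambda)$ is strictly increasing for large $\lambda$.
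\end{theorem}

This applies to every planar peak formed by two smooth arcs with contact of finite order. Indeed, if $f_+-f_-=x^qk(x)$ with $k(0)>0$, take $\omega=(0,k(0))$ and $\Phi(x,y)=(x,f_-(x)+yk(x)/k(0))$.

Several ingredients come from earlier work. Straightening the peak and averaging over the cross-section is the approach of \cite{Koerner}. Reductions of this kind were used for Robin Laplacians by Kova\v r\'ik and Pankrashkin \cite{KP} and by Pankrashkin, Sk and Vogel \cite{PSV}. Our formal series are analogous to the small-angle expansions of Bonnaillie \cite{Bon} for sectors and of Bonnaillie-No\"el and Raymond \cite{BR} for circular cones, with $\delta$ in the role of the angle. A quantity related to \eqref{eq:K} appears in the upper bound for sharp cones in \cite{BDPR}. Deducing monotonicity from precise asymptotics is an idea of Fournais and Helffer \cite{FH07,FHbook}.

Two further points give the present generality. A weighted lower bound turns all localisation errors into relative errors, so that no scaling property of $w$ is needed. Moreover, the quasimodes are constructed in weak form, in a class of functions that may be mildly singular at the tip. This class is preserved at every step of the construction.

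The paper is organised as follows. Section \ref{sec:prelim} treats the one-dimensional operators and the weighted lower bound. In Section \ref{sec:peak} we analyse the form on the thin part of the peak and construct the quasimodes. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}

Scalar products and forms are linear in the first argument. The letters $c,C$ denote positive constants that are independent of $\lambda$, of the functions considered, and of the parameter $\theta$ introduced in Section \ref{sec:peak}. The set $\omega$ carries the measure $\mathrm dt/|\omega|$, and $P_0$ denotes the mean over $\omega$. By the Poincar\'e inequality,
\[
H^1_\perp=\{\xi\in H^1(\omega)\mid P_0\xi=0\}
\]
is a Hilbert space with norm $\|\nabla\xi\|$. Tensor products are algebraic, that is, they consist of finite sums of products.

\subsection{IMS partition and comparing operators}

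For real Lipschitz functions with $\chi_1^2+\chi_2^2=1$, the IMS formula reads
\begin{equation}\label{eq:IMS}
n_\lambda(\chi_1f)+n_\lambda(\chi_2f)=n_\lambda(f)+\int_\Omega\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)|f|^2 .
\end{equation}
The analogous identity holds for $t_\lambda$.

\begin{lemma}\label{lem:compare}
Let $Q,\tilde Q\ge0$ be self-adjoint operators with forms $\mathfrak q,\tilde{\mathfrak q}$. Let $J$ be a linear map from a core of $\tilde{\mathfrak q}$ to $D(\mathfrak q)$, and let $\Lambda,C_1,C_2>0$. Suppose that for each $f$ in this core there is $\mathfrak r(f)\ge0$ with
\[
\|f\|^2\le C_1\bigl(\|Jf\|^2+\mathfrak r(f)\bigr),\qquad \mathfrak q(Jf)+\Lambda\mathfrak r(f)\le C_2\,\tilde{\mathfrak q}(f).
\]
Then $C_1C_2E_n(\tilde Q)\ge\min\{E_n(Q),\Lambda\}$ for all $n$.
\end{lemma}

\begin{proof}
Every $n$-dimensional subspace of the core contains some $f\ne0$ with $\mathfrak q(Jf)\ge E_n(Q)\|Jf\|^2$. If $J$ is injective on the subspace, this is the Min-Max principle. Otherwise take $f$ in the kernel. For this $f$ one has $C_1C_2\tilde{\mathfrak q}(f)\ge\min\{E_n(Q),\Lambda\}\|f\|^2$.
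\end{proof}

\begin{lemma}\label{lem:core}
The functions vanishing near the origin form a core of $n_\lambda$, and likewise of $t_\lambda$.
\end{lemma}

\begin{proof}
Bounded functions are dense, by truncation of real and imaginary parts. Multiply a bounded function by a cutoff that increases linearly from $0$ to $1$ on the part $r<x<2r$ of the peak. The squared form norm of the error is at most $o(1)+Cr^{-2}\int_0^{2r}w^{d-1}\ddd x$, where $C$ depends on the function. This tends to $0$ with $r$, since $w(x)=o(x)$.
\end{proof}

\subsection{1-dimensional model operators}

In $L^2((0,\infty),s^\nu\mathrm ds)$ the form of $H$ is $\mathfrak h(g)=\|g'\|^2+K\|s^qg\|^2$. On its domain we have Hardy's inequality
\begin{equation}\label{eq:Hardy}
\|g/s\|\le\tfrac2{\nu-1}\|g'\| .
\end{equation}
Thus $\mathfrak h$ controls $\|g/s\|$, $\|s^qg\|$ and the local $H^1$ norms, and $H$ has compact resolvent. The unitary map $g\mapsto s^{\nu/2}g$ transforms $H$ into
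\begin{equation}\label{eq:Liouville}
-\partial_s^2+\frac{\nu(\nu-2)}{4s^2}+Ks^{2q},
\end{equation}
which is $T$ when $d=2$ and $K=1/12$.

\begin{definition}
Fix $\sigma\in(0,\frac{\nu-1}2)$. Let $\cS$ be the space of all $g\in C^\infty(0,\infty)$ such that
\[
\sup_{s>0}\ s^{\sigma}(1+s)^{M}\,|(s\partial_s)^jg(s)|<\infty\quad\text{for all }j,M\in\N_0 .
\]
\end{definition}

The spaces $\cS\subset s^{-1}\cS\subset s^{-2}\cS$ are invariant under $s\partial_s$ and under multiplication by $s^p$, $p\ge0$. The choice of $\sigma$ gives $s^{-1}\cS\subset L^2(s^\nu\mathrm ds)$. Cutting off near $0$ and $\infty$ then shows that $\cS\subset D(\mathfrak h)$. For $\kappa\in s^{-2}\cS$ and $g\in D(\mathfrak h)$, the integral $\langle\kappa,g\rangle$ converges and is bounded by $\|s\kappa\|\,\|g/s\|$.

\begin{lemma}\label{lem:ode}
Every eigenvalue $e$ of $H$ is simple, and its eigenfunction $\psi$ belongs to $\cS$. If $\kappa\in s^{-2}\cS$ and $\langle\kappa,\psi\rangle=0$, then there is $g\in\cS$ with
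\begin{equation}\label{eq:weak}
\mathfrak h(g,\tilde g)-e\langle g,\tilde g\rangle=\langle\kappa,\tilde g\rangle\quad\text{for all }\tilde g\in D(\mathfrak h).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for any $\kappa\in s^{-2}\cS$, every solution $g\in D(\mathfrak h)$ of \eqref{eq:weak} lies in $\cS$. Such a solution is smooth on $(0,\infty)$ and satisfies
\begin{equation}\label{eq:ode}
(s^\nu g')'=s^\nu\bigl((Ks^{2q}-e)g-\kappa\bigr).
\end{equation}

Near $0$, the Cauchy--Schwarz inequality gives $g=\cO(s^{-(\nu-1)/2})$. Suppose that $g=\cO(s^{-p})$ with $\sigma\le p\le\frac{\nu-1}2$, and put $p'=\max\{\sigma,p-2\}$. The right-hand side of \eqref{eq:ode} is $\cO(s^{\nu-2-p'})$, hence integrable at $0$. So $s^\nu g'$ has a limit at $0$. The limit vanishes, because $g'\in L^2(s^\nu\mathrm ds)$ and $\nu>1$. It follows that $g'=\cO(s^{-1-p'})$ and $g=\cO(s^{-p'})$. After finitely many steps we reach $p'=\sigma$. The higher derivatives are estimated by induction from
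\[
(s\partial_s)^2g=(1-\nu)s\partial_sg+s^2(Ks^{2q}-e)g-s^2\kappa .
\]

Near infinity, the function $G=s^{\nu/2}g\in H^1(1,\infty)$ tends to $0$. By \eqref{eq:Liouville} it solves $-G''+\mathcal UG=s^{\nu/2}\kappa$, where $\mathcal U(s)\to+\infty$. For each $M$ one has $(-\partial_s^2+\mathcal U)s^{-M}\ge s^{-M}$ for large $s$. The maximum principle, applied to the real and imaginary parts, gives $G=\cO(s^{-M})$. The equation shows that $G''$ decreases rapidly too, and then so does $G'$, by interpolation. Differentiating the equation handles the remaining derivatives. Hence $g\in\cS$.

Taking $\kappa=0$, we see that eigenfunctions lie in $\cS$. For two eigenfunctions with eigenvalue $e$, the Wronskian $s^\nu(\psi_1\psi_2'-\psi_1'\psi_2)$ is constant and tends to $0$ at infinity, so $e$ is simple. Finally, the right-hand side of \eqref{eq:weak} is continuous on $D(\mathfrak h)$ by \eqref{eq:Hardy}. If $\langle\kappa,\psi\rangle=0$, the Fredholm alternative provides a solution.
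\end{proof}

\begin{lemma}\label{lem:Tlambda}
For fixed $n$ one has $E_n(T_\lambda)=o(\lambda)$. For the two types of profile listed in Theorem \ref{thm:general}, $E_n(T_\lambda)$ has the asymptotics stated there.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Let $x_*$ be the first point with $w(x_*)=\eta\lambda^{-1/2}$, and let $\sigma_*=\max_{[0,x_*]}|w'|$. Both tend to $0$ as $\lambda\to+\infty$. On the interval of length $w(x_*)/(2\sigma_*)$ ending at $x_*$ one has $w(x_*)/2\le w\le w(x_*)$. Test functions supported there give
\[
E_n(T_\lambda)\le\bigl(Cn^2\sigma_*^2\eta^{-2}+K\eta^2\bigr)\lambda .
\]
Since $\eta$ is arbitrary, the first claim follows.

Suppose that $w/x^q\to1$, and choose $b'<b$ with $|w/x^q-1|<\eta$ on $(0,b')$. Let $H_\lambda$ be the operator $H$ with $K$ replaced by $K\lambda^2$. By scaling, it is unitarily equivalent to $\lambda^{2/(q+1)}H$. For $Q\in\{T_\lambda,H_\lambda\}$ let $Q'$ be the Dirichlet restriction of $Q$ to $(0,b')$. A fixed IMS partition gives
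\[
E_n(Q)\le E_n(Q'),\qquad \min\{E_n(Q'),c\lambda^2\}\le E_n(Q)+C,
\]
with constants depending on $b'$. Hence $E_n(Q')=E_n(Q)+\cO(1)$. The Rayleigh quotients of $T_\lambda'$ and $H_\lambda'$ agree up to a factor $1+\cO(\eta)$, which proves the claim in this case.

Finally, let $w=\exp(-x^{-p})$, $k=\frac{d-1}2$ and $r=(\log\lambda)^{-1/p}$. On the core of Lemma \ref{lem:core}, the map $g\mapsto w^kg$ transforms $t_\lambda$ into the form of $-\partial_x^2+\mathcal U$ in $L^2(0,b)$, where
\[
\mathcal U(x)=k^2p^2x^{-2p-2}-kp(p+1)x^{-p-2}+K\lambda^{2-2(r/x)^p}.
\]
For $x\ge(1+\eta)r$ the last term exceeds a positive power of $\lambda$. Therefore $\inf\mathcal U\ge(1-C\eta)k^2p^2r^{-2p-2}$ for large $\lambda$. For $x\le r$ the last term is at most $K$. Test functions supported in $((1-\eta)r,r)$ thus give $E_n(T_\lambda)\le(1+C\eta)k^2p^2r^{-2p-2}+\cO(r^{-2})$. The two bounds prove the claim.
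\end{proof}

\subsection{A weighted lower bound}

Define $W_\lambda=\min\{\lambda,\lambda^2w(x)^2\}$ at the point $\Phi(x,y)\in\Phi(V_{(0,b)})$, and $W_\lambda=\lambda$ on the rest of $\Omega$.

\begin{proposition}\label{prop:weight}
For all large $\lambda$ and all $f\in H^1(\Omega)$ one has $n_\lambda(f)\ge c\int_\Omega W_\lambda|f|^2$.
\end{proposition}

\begin{proof}
Write $D=\nabla-i\lambda A$. A \emph{cell of size $r$} is a set $\mathcal C\subset\Omega$ which is the image of an open cube of side $r$ under a bi-Lipschitz map. The bi-Lipschitz constants of all cells will be bounded by a fixed number. We claim that
\begin{equation}\label{eq:cell}
\lambda^2r^2\|f\|^2_{L^2(\mathcal C)}\le C\|Df\|^2_{L^2(\mathcal C)}\quad\text{if }r\le\lambda^{-1/2}.
\end{equation}
The cell contains a ball $\mathcal B$ of radius $cr$. Let $\mathcal B'$ be the concentric ball of half the radius. Choose $\zeta\in C_c^\infty(\mathcal B,[0,1])$ with $\zeta=1$ on $\mathcal B'$ and $|\nabla\zeta|\le C/r$. For large $\lambda$, uniform continuity gives a component $B_{jk}$ of constant sign on $\mathcal B$ with $|B_{jk}|\ge c$. The usual commutator identity $[D_j,D_k]=-i\lambda B_{jk}$ yields
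\[
-i\lambda\int\zeta B_{jk}|f|^2=\langle D_jf,D_k(\zeta f)\rangle-\langle D_kf,D_j(\zeta f)\rangle,
\]
first for smooth $f$ and then by density in $H^1(\mathcal B)$. With unmarked norms taken over $\mathcal C$, we obtain
\[
\lambda\|f\|^2_{L^2(\mathcal B')}\le C\bigl(\|Df\|^2+r^{-1}\|f\|\,\|Df\|\bigr).
\]
The Poincar\'e inequality for $|f|$ on $\mathcal C$ and the diamagnetic inequality $|\nabla|f||\le|Df|$ give
\[
\|f\|^2\le C\bigl(\|f\|^2_{L^2(\mathcal B')}+r^2\|Df\|^2\bigr).
\]
Hence $\|f\|^2\le C(\lambda^{-1}+r^2+\lambda^{-2}r^{-2})\|Df\|^2$, and \eqref{eq:cell} follows.

It remains to cover $\Omega$, up to a null set and with bounded overlap, by cells of size $r\le\lambda^{-1/2}$ on which $W_\lambda\le C\lambda^2r^2$. Choose $x_0\in(0,b)$ with $|w'|\le\frac12$ on $[0,x_0]$. As the boundary is Lipschitz away from $0$, finitely many cells of size $1$ cover $\Omega\setminus\Phi(V_{(0,x_0)})$. We divide each of the underlying cubes into $\lceil\sqrt\lambda\,\rceil^d$ equal cubes.

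On the peak, put $w_j=w(x_j)$ and $x_{j+1}=x_j-w_j$. Then $x_j$ decreases to $0$, and $\frac12\le w/w_j\le\frac32$ on $(x_{j+1},x_j)$. The maps
\[
(0,1)\times\omega\ni(\xi,t)\mapsto w_j^{-1}\,\Phi\bigl(x_j-w_j\xi,\ w(x_j-w_j\xi)\,t\bigr)
\]
are bi-Lipschitz, uniformly in $j$. The set $(0,1)\times\omega$ is a finite union of bi-Lipschitz images of the unit cube. Hence $\Phi(V_{(x_{j+1},x_j)})$ is the union of a fixed number of cells of size $w_j$. Dividing each into $\lceil w_j\sqrt\lambda\,\rceil^d$ parts gives cells whose size lies between $\frac12\min\{w_j,\lambda^{-1/2}\}$ and $\min\{w_j,\lambda^{-1/2}\}$. Summing \eqref{eq:cell} over all cells completes the proof.
\end{proof}

\section{Spectral asymptotics on the peak}\label{sec:peak}

For $\theta\in(0,1]$ set
\[
I_\theta=\{x\in(0,b)\mid\lambda w(x)^2<\theta\}.
\]
Note that $\sup I_\theta\to0$ as $\lambda\to+\infty$. We call $f\in H^1(\Omega)$ \emph{$\theta$-thin} if it vanishes outside $\Phi(V_I)$ for some compact set $I\subset I_\theta$. All statements involving $\theta$ are meant for $\lambda\ge\lambda_0(\theta)$.

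\subsection{Localisation and change of variables}

Fix smooth functions $\chi,\tilde\chi:[0,\infty)\to[0,1]$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. Put
\[
\chi_1=\chi(\lambda w(x)^2/\theta),\qquad \chi_2=\tilde\chi(\lambda w(x)^2/\theta).
\]
We also regard these as functions on $\Phi(V_{(0,b)})$, and extend them to $\Omega$ by $0$ and $1$ respectively. If $f$ vanishes near the origin, then $\chi_1f$ is $\theta$-thin.

\begin{lemma}\label{lem:loc}
For all $f\in H^1(\Omega)$ and $g\in D(t_\lambda)$,
\[
n_\lambda(\chi_1f)+c\theta\lambda\|\chi_2f\|^2\le(1+\theta)n_\lambda(f),\qquad
t_\lambda(\chi_1g)+c\theta\lambda\|\chi_2g\|^2\le(1+\theta)t_\lambda(g).
\]
\end{lemma}

\begin{proof}
We have $|\nabla\chi_j|^2\le C\theta^{-2}(\sup_{I_\theta}|w'|)^2\,W_\lambda$, and the supremum tends to $0$. By Proposition \ref{prop:weight}, the last term in \eqref{eq:IMS} is therefore at most $\theta n_\lambda(f)$. On the support of $\chi_2$ one has $W_\lambda\ge\theta\lambda/2$, so the same proposition gives $n_\lambda(\chi_2f)\ge c\theta\lambda\|\chi_2f\|^2$. The argument also applies to $t_\lambda$, whose potential is at least $KW_\lambda$.
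\end{proof}

Next we choose a gauge. Let $(\beta,\phi)$ be the minimiser in \eqref{eq:K} with $P_0\phi=0$, and write
\[
\alpha^0(t)=(\alpha_\parallel(t),\alpha_\perp(t))=Lt-(\beta,0).
\]
Minimality means that
\begin{equation}\label{eq:EL}
P_0\alpha_\parallel=0,\qquad \alpha_\perp-\nabla\phi\perp\nabla H^1(\omega),\qquad K=P_0\bigl(\alpha_\parallel^2+|\alpha_\perp-\nabla\phi|^2\bigr).
\end{equation}
With $\Phi_0(x)=\Phi(x,0)$, define the $C^1$ function
\[
\varphi(x,y)=\int_0^x\bigl(\beta w+A(\Phi_0)\cdot\Phi_0'\bigr)+A(\Phi_0(x))\cdot\bigl(\Phi(x,y)-\Phi_0(x)\bigr).
\]
Differentiation gives $D\Phi^{\mathsf T}A(\Phi)-\nabla\varphi=\mathcal A-(\beta w,0)$, where
\[
\mathcal A=D\Phi^{\mathsf T}\bigl(A(\Phi)-A(\Phi_0)\bigr)-\bigl((DA(\Phi_0)\Phi_0')\cdot(\Phi-\Phi_0),\,0\bigr).
\]
As $(x,y)\to0$ we have $\Phi-\Phi_0=(0,y)+o(|y|)$, and hence $\mathcal A=Ly+o(|y|)$. Put
\[
\alpha(x,t)=w(x)^{-1}\mathcal A(x,w(x)t)-(\beta,0).
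\]
Let $\rho(x,t)$ and $G(x,t)$ be the values of $|\det D\Phi|$ and $|\det D\Phi|(D\Phi^{\mathsf T}D\Phi)^{-1}$ at $(x,w(x)t)$. Then
\begin{equation}\label{eq:limits}
\alpha\to\alpha^0,\quad \rho\to1,\quad G\to\mathrm{Id}\qquad\text{as }x\to0,\text{ uniformly in }t\in\omega.
\end{equation}

To a function $f$ supported in the peak we associate
\[
u(x,t)=|\omega|^{1/2}\bigl(e^{-i\lambda\varphi}\,f\circ\Phi\bigr)(x,w(x)t).
\]
Norms of functions of $(x,t)$ refer to the measure $w^{d-1}\mathrm dx\ddd t/|\omega|$. The chain rule gives
\begin{equation}\label{eq:change}
\begin{gathered}
\|f\|^2=\langle\rho u,u\rangle,\qquad n_\lambda(f)=\langle G\cD u,\cD u\rangle,\\
\cD u=\Bigl(\partial_xu-\frac{w'}w\,t\cdot\nabla_tu,\ \frac1w\nabla_tu\Bigr)-i\lambda w\alpha u .
\end{gathered}
\end{equation}

\subsection{Upper and lower bounds on the thin part of the peak}

Set
\[
\cE(u)=\|\partial_xu\|^2+\|w^{-1}\nabla_tu\|^2+\|\lambda wu\|^2 .
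\]

\begin{lemma}\label{lem:thin}
Let $f$ be $\theta$-thin, and write $u=g+z$ with $g=P_0u$. Then
\begin{gather}
c\,\cE(u)\le n_\lambda(f)\le C\cE(u),\qquad \lambda\|z\|^2\le C\theta\,\cE(u),\label{eq:equiv}\\
\Bigl|n_\lambda(f)-t_\lambda(g)-\|\partial_xz\|^2-\bigl\|w^{-1}\nabla_t(z-i\lambda w^2\phi g)\bigr\|^2\Bigr|\le C\theta\,\cE(u).\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
The bound $n_\lambda(f)\le C\cE(u)$ is immediate from \eqref{eq:change}. Conversely, Proposition \ref{prop:weight} gives $\|\lambda wu\|^2\le Cn_\lambda(f)$. The second component of $\cD u$ then controls $\|w^{-1}\nabla_tu\|$, and after that the first controls $\|\partial_xu\|$. The Poincar\'e inequality on $\omega$ and $\lambda w^2<\theta$ give
\begin{equation}\label{eq:z}
\|z/w\|^2\le C\cE(u),\qquad \lambda\|z\|^2\le C\theta\,\cE(u),\qquad\|\lambda wz\|^2\le C\theta^2\cE(u).
\end{equation}
This proves \eqref{eq:equiv}.

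By \eqref{eq:limits} we may assume that $|w'|$, $|\alpha-\alpha^0|$ and $|G-\mathrm{Id}|$ are at most $\theta$ for $x\in I_\theta$. Put
\[
Y=\bigl(g'+\partial_xz-i\lambda w\alpha_\parallel g,\ \ w^{-1}\nabla_tz-i\lambda w\alpha_\perp g\bigr).
\]
The difference
\[
\cD u-Y=-\bigl(w'w^{-1}t\cdot\nabla_tu,\,0\bigr)-i\lambda w(\alpha-\alpha^0)u-i\lambda w\alpha^0z
\]
has norm at most $C\theta\,\cE(u)^{1/2}$. Hence $|n_\lambda(f)-\|Y\|^2|\le C\theta\,\cE(u)$. From \eqref{eq:EL} and $P_0\partial_xz=0$ we get
\[
\|Y\|^2=t_\lambda(g)+\|\partial_xz\|^2+\bigl\|w^{-1}\nabla_t(z-i\lambda w^2\phi g)\bigr\|^2-2\operatorname{Re}\langle i\lambda w\alpha_\parallel g,\partial_xz\rangle .
\]
Finally, integration by parts in $x$ gives
\[
\langle\lambda w\alpha_\parallel g,\partial_xz\rangle=-\langle\alpha_\parallel g',\lambda wz\rangle-d\,\langle w'\alpha_\parallel\lambda wg,z/w\rangle,
\]
which is $\cO(\theta\,\cE(u))$ by \eqref{eq:z}.
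\end{proof}

\begin{corollary}\label{cor:bounds}
\textup{(a)} In the situation of Lemma \ref{lem:thin},
\[
t_\lambda(g)+\lambda\|z\|^2\le(1+C\theta)n_\lambda(f),\qquad\|f\|^2\le(1+\theta)\bigl(\|g\|^2+\|z\|^2\bigr).
\]
\textup{(b)} Let $g\in D(t_\lambda)$ have compact support in $I_\theta$, and let $f$ correspond to $u=(1+i\lambda w^2\phi)g$. Then
\[
n_\lambda(f)\le(1+C\theta)t_\lambda(g),\qquad\|g\|^2\le(1+\theta)\|f\|^2 .
\]
\end{corollary}

\begin{proof}
The norm estimates follow from $\rho\to1$ and $\|u\|^2=\|g\|^2+\|z\|^2$. The first inequality in (a) follows from \eqref{eq:equiv} and \eqref{eq:split}. In (b) we have $z=i\lambda w^2\phi g$, so
\[
\partial_xz=i\phi\,(\lambda w^2g'+2w'\lambda wg),\qquad w^{-1}\nabla_tz=i\lambda wg\nabla\phi .
\]
Thus $\|\partial_xz\|^2\le C\theta^2t_\lambda(g)$ and $\cE(u)\le Ct_\lambda(g)$, and \eqref{eq:split} gives the claim.
\end{proof}

\subsection{Quasimodes of arbitrary order}\label{sec:quasi}

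In this subsection the assumptions of Theorem \ref{thm:expansion} are in force, and constants may depend on $n$ and $M$. Set
\[
h=\lambda^{-\frac1{q+1}},\qquad\varepsilon=h^{q-1},\qquad x=hs,\qquad\text{so that}\quad\lambda w^2=\varepsilon s^{2q}.
\]
We replace $u(x,t)$ by $h^{(\nu+1)/2}u(hs,t)$. Norms now refer to $s^\nu\mathrm ds\ddd t/|\omega|$. Write
\[
u=g+\varepsilon s^qv,\qquad g=P_0u,\qquad P_0v=0,
\]
and take the pair $U=(g,v)$ as the unknown. Then \eqref{eq:change} becomes
\begin{gather}
h^2n_\lambda(f,\tilde f)=\langle G\cD_hu,\cD_h\tilde u\rangle,\qquad\langle f,\tilde f\rangle=\langle\rho u,\tilde u\rangle,\label{eq:scaled}\\
\cD_hu=\bigl(g'+\varepsilon s^{q-1}(s\partial_s+q-q\,t\cdot\nabla_t)v,\ \nabla_tv\bigr)-is^q\alpha\,(g+\varepsilon s^qv),\label{eq:Dh}
\end{gather}
where $G,\rho,\alpha$ are evaluated at $(hs,t)$. With this choice of unknown, no negative power of $h$ occurs. By \eqref{eq:equiv} and \eqref{eq:Hardy}, every $1$-thin function $\tilde f$ satisfies
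\begin{equation}\label{eq:test}
\|\tilde g/s\|+\|\nabla_t\tilde v\|+\|s^q\tilde u\|+\|\cD_h\tilde u\|\le Ch\,n_\lambda(\tilde f)^{1/2}.
\end{equation}

The set $\Gamma$ is closed under addition, contains $1$, $q-1$ and $q$, and has finitely many elements below any bound. The function $\mathcal A$ is smooth near $0$ and vanishes for $y=0$. By Taylor's formula, each of $G,\rho,\alpha$ therefore has an expansion
\begin{equation}\label{eq:Taylor}
\sum_{\gamma\in\Gamma,\ \gamma<M}x^\gamma\pi_\gamma(t)+\cO(x^M)\quad\text{as }x\to0,
\end{equation}
uniformly in $t$, with polynomials $\pi_\gamma$. Insert these expansions into \eqref{eq:scaled} and collect powers of $h$. This produces two formal series
\[
\sum_{\gamma\in\Gamma}h^\gamma\ell_\gamma(U,\tilde U)\qquad\text{and}\qquad\sum_{\gamma\in\Gamma}h^\gamma m_\gamma(U,\tilde U).
\]
Call a form \emph{elementary} if it is a finite sum of terms $\langle s^p\pi(t)\,RU,\tilde R\tilde U\rangle$, where $p\ge0$, $\pi$ is a polynomial, and each of $R,\tilde R$ is one of the maps
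\[
(g,v)\mapsto g,\quad g',\quad v,\quad s\partial_sv,\quad\partial_{t_j}v .
\]
By \eqref{eq:Dh}, all $\ell_\gamma$ and $m_\gamma$ are elementary. By \eqref{eq:EL}, the leading ones are
\begin{equation}\label{eq:l0}
\ell_0(U,\tilde U)=\mathfrak h(g,\tilde g)+\bigl\langle\nabla_t(v-is^q\phi g),\nabla_t(\tilde v-is^q\phi\tilde g)\bigr\rangle,\qquad m_0(U,\tilde U)=\langle g,\tilde g\rangle .
\end{equation}

We look for coefficients in the space
\[
\cX=\cS\times\bigl(s^{-1}\cS\otimes H^1_\perp\bigr).
\]
A \emph{test pair} $\tilde U=(\tilde g,\tilde v)$ is either an element of $\cX$, or a pair of $H^1$ functions with $P_0\tilde v=0$ and compact support in $s\in(0,\infty)$. Let $\cY$ be the space of functionals on test pairs of the form
\begin{equation}\label{eq:Y}
\Xi(\tilde U)=\langle\kappa,\tilde g\rangle+\langle\nabla_tv_*,\nabla_t\tilde v\rangle,\qquad\kappa\in s^{-2}\cS,\quad v_*\in s^{-1}\cS\otimes H^1_\perp .
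\end{equation}
Let $\psi$ be a real normalised eigenfunction of $H$ for $e_0=E_n(H)$, and put $U_0=(\psi,is^q\phi\psi)$. Then $U_0\in\cX$ by Lemma \ref{lem:ode}, and $(\ell_0-e_0m_0)(U_0,\cdot)=0$ by \eqref{eq:l0}.

\begin{lemma}\label{lem:XY}
\textup{(a)} If $\ell$ is elementary and $U\in\cX$, then $\ell(U,\cdot)\in\cY$.

\textup{(b)} If $\Xi\in\cY$ and $\Xi(U_0)=0$, then there is $U\in\cX$ with $(\ell_0-e_0m_0)(U,\cdot)=\Xi$.
\end{lemma}

\begin{proof}
(a) Each first factor $Z=s^p\pi(t)RU$ belongs to $s^{-1}\cS\otimes L^2(\omega)$. We remove the $s$-derivatives from the test pair by
\[
\langle Z,\tilde g'\rangle=-\langle s^{-1}(s\partial_s+\nu)Z,\tilde g\rangle,\qquad
\langle Z,s\partial_s\tilde v\rangle=-\langle(s\partial_s+\nu+1)Z,\tilde v\rangle .
\]
There are no boundary terms: for $\tilde U\in\cX$ they are $\cO(s^{\nu-1-2\sigma})$ at $0$ and decrease rapidly at infinity. After averaging in $t$, the terms containing $\tilde g$ take the form $\langle\kappa,\tilde g\rangle$ with $\kappa\in s^{-2}\cS$.

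The other terms are of the type $\langle Z,\tilde v\rangle$ or $\langle Z,\partial_{t_j}\tilde v\rangle$ with $Z\in s^{-1}\cS\otimes L^2(\omega)$. For $\zeta\in L^2(\omega)$, the functionals $\xi\mapsto\langle\zeta,\xi\rangle$ and $\xi\mapsto\langle\zeta,\partial_j\xi\rangle$ are continuous on $H^1_\perp$. By the Riesz theorem, each equals $\langle\nabla\zeta_*,\nabla\xi\rangle$ for some $\zeta_*\in H^1_\perp$. Applying this to each tensor factor of $Z$ gives \eqref{eq:Y}.

(b) Put $\kappa_*=\kappa-is^qP_0(\nabla_tv_*\cdot\nabla\phi)\in s^{-2}\cS$. Then
\[
\Xi(\tilde U)=\langle\kappa_*,\tilde g\rangle+\bigl\langle\nabla_tv_*,\nabla_t(\tilde v-is^q\phi\tilde g)\bigr\rangle,
\]
and the assumption says that $\langle\kappa_*,\psi\rangle=0$. Lemma \ref{lem:ode} gives a solution $g\in\cS$ of \eqref{eq:weak} with data $e_0$ and $\kappa_*$. By \eqref{eq:l0}, the pair $U=(g,v_*+is^q\phi g)\in\cX$ has the required property.
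\end{proof}

\begin{corollary}\label{cor:formal}
There are $U_\gamma\in\cX$ and $e_\gamma\in\mathbb C$, $\gamma\in\Gamma\setminus\{0\}$, such that for all $\gamma\in\Gamma$
\begin{equation}\label{eq:rec}
\sum_{\gamma_1+\gamma_2=\gamma}\ell_{\gamma_1}(U_{\gamma_2},\cdot)=\sum_{\gamma_1+\gamma_2+\gamma_3=\gamma}e_{\gamma_3}\,m_{\gamma_1}(U_{\gamma_2},\cdot).
\end{equation}
\end{corollary}

\begin{proof}
We proceed in increasing order of $\gamma$. For $\gamma>0$ the equation reads
\[
(\ell_0-e_0m_0)(U_\gamma,\cdot)=e_\gamma m_0(U_0,\cdot)+\Xi_\gamma,
\]
where $\Xi_\gamma$ involves only earlier coefficients. The right-hand side lies in $\cY$ by Lemma \ref{lem:XY}(a). Set $e_\gamma=-\Xi_\gamma(U_0)$ and apply Lemma \ref{lem:XY}(b).
\end{proof}

\begin{proposition}\label{prop:quasi}
Take any solution of \eqref{eq:rec} as in Corollary \ref{cor:formal}. Let $M\in\N$ and $e^M=\sum_{\gamma<M}h^\gamma e_\gamma$. There are $f_h\in H^1(\Omega)$ with $\|f_h\|\to1$ as $h\to0$, such that
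\begin{equation}\label{eq:residual}
\bigl|h^2n_\lambda(f_h,\tilde f)-e^M\langle f_h,\tilde f\rangle\bigr|\le Ch^M\bigl(h^2n_\lambda(\tilde f)+\|\tilde f\|^2\bigr)^{1/2}\quad\text{for all }\tilde f\in H^1(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $(g^M,v^M)=\sum_{\gamma<M}h^\gamma U_\gamma$ and $u^M=g^M+\varepsilon s^qv^M$. Let $f_h$ correspond to $\chi(2\varepsilon s^{2q})\,u^M$. On the region $\varepsilon s^{2q}<1$, both $|u^M|$ and $|\cD_hu^M|$ are bounded by an $h$-independent function $Z$ such that
\begin{equation}\label{eq:decay}
\|(1+s)^pZ\|<\infty\quad\text{for all }p .
\end{equation}
The $s$-derivative of the cutoff is bounded uniformly in $h$. Hence $f_h\in H^1(\Omega)$. Since $u^M\to\psi$ in $L^2$, we have $\|f_h\|\to1$.

By Lemma \ref{lem:core} we may assume that $\tilde f$ vanishes near the origin. Take $\theta=1$ in Lemma \ref{lem:loc}. Then $\chi_1=1$ near the support of $f_h$, and $n_\lambda(\chi_1\tilde f)\le2n_\lambda(\tilde f)$. Replacing $\tilde f$ by $\chi_1\tilde f$, we may thus assume that $\tilde f$ is $1$-thin, so that \eqref{eq:test} holds.

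Write the expression on the left of \eqref{eq:residual} by means of \eqref{eq:scaled}, and modify it in two steps. First remove the cutoff from the first argument. This affects only the region $s\ge(4\varepsilon)^{-1/(2q)}$, where $Z$ has norm $\cO(h^p)$ for every $p$. Next replace $G,\rho,\alpha$ by the finite sums in \eqref{eq:Taylor}. This changes the coefficients by $\cO(h^Ms^M)$, and the factor $s^M$ is absorbed by \eqref{eq:decay}. By \eqref{eq:test}, the errors made in both steps are bounded by the right-hand side of \eqref{eq:residual}.

What remains is a finite sum $\sum_\gamma h^\gamma\Xi'_\gamma(\tilde U)$. The functionals $\Xi'_\gamma$ do not depend on $h$, and they lie in $\cY$ by Lemma \ref{lem:XY}(a). Those with $\gamma<M$ vanish by \eqref{eq:rec}. The others satisfy $|\Xi'_\gamma(\tilde U)|\le C(\|\tilde g/s\|+\|\nabla_t\tilde v\|)$ by \eqref{eq:Y}. One more application of \eqref{eq:test} proves \eqref{eq:residual}.
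\end{proof}

\section{Proof of the main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We apply Lemma \ref{lem:compare} twice, on the cores of Lemma \ref{lem:core} and with $\Lambda=c\theta\lambda$, where $c\le1$.

First, given $f$, let $g+z$ be the function associated with $\chi_1f$, decomposed as in Lemma \ref{lem:thin}. Put $Jf=g$ and $\mathfrak r(f)=\|z\|^2+\|\chi_2f\|^2$. Lemma \ref{lem:loc} and Corollary \ref{cor:bounds}(a) yield
\[
(1+C\theta)E_n(N_\lambda)\ge\min\{E_n(T_\lambda),c\theta\lambda\}.
\]
Second, given $g$, let $Jg$ be the function on $\Omega$ corresponding to $(1+i\lambda w^2\phi)\chi_1g$, and put $\mathfrak r(g)=\|\chi_2g\|^2$. Lemma \ref{lem:loc} and Corollary \ref{cor:bounds}(b) yield
\[
(1+C\theta)E_n(T_\lambda)\ge\min\{E_n(N_\lambda),c\theta\lambda\}.
\]
Both inequalities hold for $\lambda\ge\lambda_0(\theta)$, with $c$, $C$ and $\lambda_0(\theta)$ independent of $n$. If one of the two Min-Max values is $o(\lambda)$, then so is the other, and for large $\lambda$ they agree up to a factor $1+C\theta$. Since $\theta$ is arbitrary, the first assertion follows. The others follow from Lemma \ref{lem:Tlambda}.
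\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
By Theorem \ref{thm:general}, $h^2E_k(N_\lambda)\to E_k(H)$ for every $k$. These limits are distinct by Lemma \ref{lem:ode}. So for large $\lambda$, the spectrum of $N_\lambda$ below $E_{n+1}(N_\lambda)$ consists of the simple eigenvalues $E_1(N_\lambda),\dots,E_n(N_\lambda)$.

Let $\mathfrak m_h$ be the spectral measure of $h^2N_\lambda$ in the vector $f_h$ of Proposition \ref{prop:quasi}. Taking the supremum over $\tilde f$ in \eqref{eq:residual} gives
\[
\int\frac{|E-e^M|^2}{1+E}\ddd\mathfrak m_h(E)\le Ch^{2M}.
\]
The total mass of $\mathfrak m_h$ tends to $1$. Hence the spectrum of $h^2N_\lambda$ contains a point $E$ with $|E-e^M|^2\le Ch^{2M}(1+E)$. Such a point stays bounded, so $E=e^M+\cO(h^M)$. As $e^M\to E_n(H)$, we must have $E=h^2E_n(N_\lambda)$ for small $h$. This proves the expansion. The coefficients of an asymptotic expansion are unique. Consequently the $e_\gamma$ are real, and they are the same for all solutions of \eqref{eq:rec}.

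We turn to the derivative. The forms $n_\lambda$ are an analytic family, so simple isolated eigenvalues depend analytically on $\lambda$ \cite[Chapter VII]{Kato}. The sum $\Sigma_n(\lambda)=\sum_{k\le n}E_k(N_\lambda)$ is the infimum of $\sum_{k\le n}n_\lambda(f_k)$ over all $L^2$-orthonormal families in $H^1(\Omega)$. Each of these sums is a quadratic polynomial in $\lambda$ with leading coefficient at most $n\sup_\Omega|A|^2$. Hence $\Sigma_n-C\lambda^2$ is concave.

Given $M$, subtract from $\Sigma_n$ enough terms of its expansion to leave a remainder $R=\cO(\lambda^{-2M})$. The subtracted terms have bounded second derivatives for $\lambda\ge1$, so $R-C\lambda^2$ is concave with a larger $C$. Therefore
\[
\mp\eta R'(\lambda)\le R(\lambda)-R(\lambda\pm\eta)+C\eta^2\qquad(0<\eta\le1).
\]
The choice $\eta=\lambda^{-M}$ gives $R'=\cO(\lambda^{-M})$. Thus the expansion of $\Sigma_n$ may be differentiated, and so may that of $E_n(N_\lambda)=\Sigma_n-\Sigma_{n-1}$. The leading term of the derivative is $\frac2{q+1}E_n(H)\lambda^{\frac{1-q}{q+1}}>0$.
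\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Dilating $\Omega$ by $r=a^{1/(q-1)}$ replaces $a_\pm$ by $a_\pm/a$. If $\lambda$ is replaced by $\lambda/r^2$ at the same time, the eigenvalues are divided by $r^2$, while $\delta$ and $t_0$ do not change. We may therefore assume $a=1$, so that $\delta=\varepsilon$. By gauge invariance we may take $A=(-y,0)$.

Now $\Phi=\mathrm{Id}$, $w=x^q$ and $\omega=(t_0-\frac12,t_0+\frac12)$. With $\tau=t-t_0$ we have
\[
G=\mathrm{Id},\quad\rho=1,\quad\alpha=(-\tau,0),\quad\phi=0,\quad K=\tfrac1{12}.
\]
In particular, $H$ is unitarily equivalent to $T$. Moreover,
\[
\cD_hu=\bigl(Xg+\varepsilon X(s^qv),\ \partial_tv\bigr),\qquad X=\partial_s-\frac{qt}s\,\partial_t+is^q\tau .
\]
Only integer powers of $\varepsilon$ occur, so \eqref{eq:rec} can be solved with $\gamma\in(q-1)\N_0$. In the rest of this proof we label all coefficients by the power of $\varepsilon$. The non-zero forms are
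\begin{gather*}
\ell_0=\mathfrak h(g,\tilde g)+\langle\partial_tv,\partial_t\tilde v\rangle,\qquad
\ell_1=\langle Xg,X(s^q\tilde v)\rangle+\langle X(s^qv),X\tilde g\rangle,\\
\ell_2=\langle X(s^qv),X(s^q\tilde v)\rangle,\qquad m_0=\langle g,\tilde g\rangle,\qquad m_2=\langle s^qv,s^q\tilde v\rangle .
\end{gather*}
They depend only on $q$ and $t_0$.

Consider the reflection $U=(g,v)\mapsto\hat U=(g,-v)$. Applied to both arguments, it multiplies $\ell_j$ and $m_j$ by $(-1)^j$, and it fixes $U_0=(\psi,0)$. So if $(U_j,e_j)$ solves \eqref{eq:rec}, then $((-1)^j\hat U_j,(-1)^je_j)$ does too. By the uniqueness noted in the previous proof, $e_j=0$ for odd $j$. This gives the stated expansion with $\mu_{n,j}=e_{2j}$.

It remains to compute $e_2$. Let $\tilde z=s^q\tilde v$. Integration by parts in $s$ gives
\[
\ell_1(U_0,\tilde U)=\bigl\langle-s^{-q}\partial_s(s^qX\psi)-is^q\tau X\psi,\ \tilde z\bigr\rangle-\Bigl\langle\frac{qt}sX\psi,\ \partial_t\tilde z\Bigr\rangle,\qquad X\psi=\psi'+is^q\tau\psi .
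\]
Functions of $s$ alone are orthogonal to $\tilde z$. Up to such a function, the first entry of the first scalar product equals
\[
-2i\tau(s^q\psi)'+\bigl(\tau^2-\tfrac1{12}\bigr)s^{2q}\psi=\partial_tZ,\qquad Z=\bigl(\tfrac14-\tau^2\bigr)\bigl(i(s^q\psi)'-\tfrac13\tau s^{2q}\psi\bigr).
\]
Since $Z$ vanishes at $\tau=\pm\frac12$, integration by parts in $t$ yields
\[
\ell_1(U_0,\tilde U)=-\langle F,\partial_t\tilde v\rangle,\qquad F=s^qZ+qts^{q-1}X\psi=F_1+iF_2,
\]
with $F_1,F_2$ as in \eqref{eq:F}. The equation of order $\varepsilon$ in \eqref{eq:rec} is therefore solved by $e_1=0$ and $U_1=(0,v_1)\in\cX$, where $\partial_tv_1=F$ and $P_0v_1=0$.

Now evaluate the equation of order $\varepsilon^2$ at $\tilde U=U_0$. The terms $(\ell_0-e_0m_0)(U_2,U_0)$, $\ell_2(U_0,U_0)$ and $m_2(U_0,U_0)$ vanish, and we are left with
\[
e_2=\ell_1(U_1,U_0)=\overline{\ell_1(U_0,U_1)}=-\|F\|^2 .
\]
The coefficient of $\tau^3$ in $F_1$ is $\frac13s^{3q}\psi\not\equiv0$. Hence $e_2<0$.
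\end{proof}

Finally, we show that the energy range in Theorem \ref{thm:general} is optimal.

\begin{proposition}\label{prop:range}
In the setting of Theorem \ref{thm:planar}, let $n=n(\lambda)$ satisfy $E_n(T_\lambda)/\lambda\to\mu\in(0,\infty)$. Then $\limsup_{\lambda\to+\infty}E_n(N_\lambda)/\lambda<\mu$.
\end{proposition}

\begin{proof}
We use the one-dimensional Weyl law. Let $\mathcal U$ be continuous on a compact interval. Then, as $\hbar\to0$, the Dirichlet and Neumann realisations of $-\hbar^2\partial_r^2+\mathcal U$ have
\[
\frac1{\pi\hbar}\Bigl(\int(\mu-\mathcal U)_+^{1/2}\ddd r+o(1)\Bigr)
\]
eigenvalues below $\mu$.

Normalise as in the previous proof, and put $x=\lambda^{-1/(2q)}r$ and $\hbar=\lambda^{-(q-1)/(2q)}$. Then $\lambda^{-1}T_\lambda$ is unitarily equivalent to a Dirichlet restriction of
\[
\hbar^2\Bigl(-\partial_r^2+\frac{q(q-2)}{4r^2}\Bigr)+\mathcal U_0,\qquad\mathcal U_0(r)=\frac{r^{2q}}{12}.
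\]
Apply Neumann bracketing at a small point $r_1$ and a large point $r_2$, and count the spectrum up to $\mu+o(1)$. The part $r>r_2$ contributes nothing. The part $r<r_1$ contributes $\cO(1+r_1/\hbar)$, by Hardy's inequality and $q(q-2)>-1$. Using the Weyl law on $[r_1,r_2]$ and letting $r_1\to0$, we get
\begin{equation}\label{eq:count}
\limsup_{\lambda\to+\infty}\pi\hbar\,n\le\int_0^\infty(\mu-\mathcal U_0)_+^{1/2}\ddd r .
\end{equation}

Let $\mathcal U(r)$ be the first Neumann eigenvalue of $-r^{-2q}\partial_\tau^2+r^{2q}\tau^2$ on $(-\frac12,\frac12)$. Its positive normalised eigenfunction $\xi_r(\tau)$ is even in $\tau$ and smooth in $(r,\tau)$. Constants are not eigenfunctions, so $\mathcal U<\mathcal U_0$. Hence there are $\mu'<\mu$ and a compact interval $I\subset(0,\infty)$ such that $\int_I(\mu'-\mathcal U)_+^{1/2}\ddd r$ exceeds the right-hand side of \eqref{eq:count}.

Let $T'_\lambda$ be the Dirichlet operator in $L^2(\lambda^{-1/(2q)}I,\,x^q\mathrm dx)$ with form
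\[
t'_\lambda(g)=\int\bigl(|g'|^2+\lambda\,\mathcal U(r)|g|^2\bigr)x^q\ddd x .
\]
After removal of the weight as in \eqref{eq:Liouville}, the Weyl law and \eqref{eq:count} give $E_n(T'_\lambda)\le\mu'\lambda$ for large $\lambda$. For $g\in D(t'_\lambda)$ take $u=g(x)\xi_r(\tau)$ in \eqref{eq:change}. Then $\|f\|=\|g\|$ and
\[
\cD u=\bigl((g'+i\lambda x^q\tau g)\xi_r,\ x^{-q}g\,\partial_\tau\xi_r\bigr)+\cO\bigl(\lambda^{1/(2q)}|g|\bigr).
\]
As $\xi_r$ is even, the first term has squared norm $t'_\lambda(g)$. The Min-Max principle gives
\[
E_n(N_\lambda)^{1/2}\le(\mu'\lambda)^{1/2}+C\lambda^{1/(2q)},
\]
and the claim follows because $q>1$.
\end{proof}

\end{document}
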